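# Algorithms and Hardness for the Volume of a Union of Cubes or Orthants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klee's measure problem asks for the volume of a union of $n$ axis-parallel boxes in $\mathbb R^d$. In its two main special cases the boxes are cubes, or they share a corner. The latter is the hypervolume indicator of multiobjective optimisation. The best published bounds for the two cases are Chan's $\tilde O(n^{(d+1)/3})$ and $\tilde O(n^{d/3})$ from 2013, and no matching polynomial lower bound was known in any dimension above three.

We determine the combinatorial exponent in four cases. For cubes in four dimensions and the hypervolume in five, we reduce the exponent from $5/3$ to $3/2$. For cubes in six dimensions and the hypervolume in seven, we reduce it from $7/3$ to $2$, in each case up to an arbitrarily small $\varepsilon$. Any further combinatorial improvement would give a faster combinatorial algorithm for triangles or 4-cliques. We also raise the combinatorial lower bound for the hypervolume in every dimension $d\ge5$. The algorithms are deterministic, and use a signed partition of space that every axis-parallel line crosses only a few times.

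## 1 Introduction

Computing the volume of a union of boxes is one of the oldest problems in computational geometry. The boxes in applications are often special. Balls in the $L_\infty$ metric are cubes. The region dominated by a set of solutions to a multiobjective problem is a union of boxes with a common corner, and its volume is a standard measure of the quality of that set [13]. We study the following problems.

**Definition 1.1.** Let $d$ be a constant. Each problem gives $n$ axis-parallel boxes in $\mathbb R^d$ and asks for the volume of their union.

- In **Cubes**, every box is a cube. The cubes may have different sizes.
- In **Hypervolume**, every box has the origin as its lowest corner.
- In **Orthants**, the boxes lie in a given box $\Omega$, and each reaches at least one end of $\Omega$ in every coordinate.

Hypervolume is a special case of Orthants. The problem for *unit* cubes lies between the two [5, 7], so all our bounds for Hypervolume hold for it too. A box of bounded aspect ratio is a union of $O(1)$ cubes, so our bounds for Cubes hold for such boxes.

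### 1.1 Motivation

For arbitrary boxes the combinatorial complexity is understood. The problem takes $O(n^{d/2})$ time for $d\ge3$ [7, 19], and a reduction from clique detection matches this exponent [6]. In three dimensions the special cases are also understood: Hypervolume takes $O(n\log n)$ time [3] and Cubes takes $O(n\log^4n)$ time [1].

In higher dimensions the known bounds for the special cases are far apart. The first such case for Cubes is $d=4$, where the exponent was only known to lie between $1$ and $5/3$. The same gap exists for Hypervolume with $d=5$, which Emmerich lists as open in December 2026 [10]. We close both gaps for combinatorial algorithms.

### 1.2 Prior work

Overmars and Yap [19] partition space into regions in which every box looks like a slab. Bringmann [4] solved Cubes in $O(n^{(d+2)/3})$ time. Chan [7] showed that boxes with two facets in a region can also be eliminated, by symbolic integration. This gave $\tilde O(n^{d/3})$ time for Orthants and $\tilde O(n^{(d+1)/3})$ time for Cubes. We know of no later published improvement in the dimensions treated here.

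Lau and Ritossa [17] developed the Overmars–Yap partition into a framework for range updates. They reduce to regions with a special geometry, and summarise the other updates by a class of functions closed under composition. They also show that row and column updates, once ordered, can count paths in graphs. Both ideas have parallels here. The first resembles the plan of our algorithm. The second is related to our lower bounds, where one extra coordinate supplies the order.

Bringmann [5] reduced the general problem in $k$ dimensions to Hypervolume in $2k$ dimensions. With [6], this gives a combinatorial lower bound of $n^{\lfloor d/2\rfloor/2-o(1)}$ for both special cases. Related constructions give lower bounds for dynamic versions [9, 15]. Künnemann [16] and Gorbachev and Künnemann [14] encoded several vertices in the digits of one coordinate. Their bounds assume the hyperclique hypothesis, which has since been refuted [8, 12].

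### 1.3 Our contribution

**Theorem 1.2.** For every $\varepsilon>0$:

1. Cubes in four dimensions and Hypervolume in five can be solved in $O(n^{3/2+\varepsilon})$ time.
2. Cubes in six dimensions and Hypervolume in seven can be solved in $O(n^{2+\varepsilon})$ time.

Under the Combinatorial Clique Conjecture, none of the four has a combinatorial algorithm with an exponent below $3/2$ or $2$, respectively.

This follows from two more general theorems, summarised in Table 1.

| Problem | $d$ | Previous lower | **New lower** | **New upper** | Previous upper |
|---|---|---|---|---|---|
| Cubes | 4 | 1 | **3/2** | **3/2** | 5/3 |
| Cubes | 6 | 3/2 | **2** | **2** | 7/3 |
| Hypervolume | 5 | 1 | **3/2** | **3/2** | 5/3 |
| Hypervolume | 6 | 3/2 | **7/4** | – | 2 |
| Hypervolume | 7 | 3/2 | **2** | **2** | 7/3 |
| Hypervolume | 8 | 2 | **7/3** | **5/2** | 8/3 |

*Table 1. Exponents of $n$, up to $\varepsilon$. Lower bounds above 1 are conditional and concern combinatorial algorithms.*

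**Lower bounds.** In Section 3 we prove the following.

**Theorem 1.3.** Under the Combinatorial Clique Conjecture, no combinatorial algorithm runs in $O(n^{\alpha-\varepsilon})$ time, for any $\varepsilon>0$, where

1. $\alpha=(d+1)/4$ for Hypervolume and odd $d\ge5$;
2. $\alpha=(d+2)/4$ for Cubes and even $d\ge4$;
3. $\alpha=d/4+1/2-1/(d-2)$ for Hypervolume and even $d\ge6$.

By the third part, Hypervolume in $2k$ dimensions is conditionally harder, for combinatorial algorithms, than the general problem in $k\ge3$ dimensions.

**Upper bounds.** For $D\ge5$ not divisible by 3, put
$$
\gamma_7=2,\qquad \gamma_{3j+2}=j+\tfrac12\quad(j\ge1),\qquad \gamma_{3j+1}=j+\tfrac14\quad(j\ge3).
$$

**Theorem 1.4.** For every such $D$ and every $\varepsilon>0$, Orthants in $D$ dimensions and Cubes in $D-1$ dimensions can be solved deterministically in $O(n^{\gamma_D+\varepsilon})$ time.

The previous algorithms cut regions into slabs, one coordinate at a time. In Section 4 we add a second kind of cut, which follows the boundary of a union of three-dimensional orthants. In Section 5 we show that one of the two cuts is always efficient. The hidden constants are very large, and we make no claim of practicality.

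## 2 Preliminaries

**Model of computation.** We use the real RAM. Volumes are only added, subtracted and multiplied. For integer inputs of $O(\log n)$ bits the algorithm therefore also runs on a word RAM, working modulo a power of two that exceeds the answer. Constants may depend on $d$ and $\varepsilon$.

**Notation.** We write $[k]=\{1,\dots,k\}$, and $\tilde O$ hides polylogarithmic factors. Input boxes are called *objects*. Two boxes *meet* if their interiors intersect.

Let an object meet a box $\Gamma$. Its *type* $\tau$ in $\Gamma$ records which of its $2d$ facets have their coordinate strictly inside the corresponding side of $\Gamma$. There are $Q=4^d$ types. We write $|\tau|$ for the number of these facets, and call the set $S(\tau)\subseteq[d]$ of their coordinates the *support*.

A type is *two-sided* if it contains two opposite facets, and *one-sided* otherwise. It is *simple* if $|\tau|\le2$, and *complex* otherwise. Thus a complex type has $|S(\tau)|\ge2$, and $|S(\tau)|\ge3$ if it is one-sided.

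On passing to a box $B\subseteq\Gamma$, an object keeps its type, loses facets, or ceases to meet the box. In the first case $B$ *retains* it. In Orthants all types are one-sided. About cubes we use only the following fact.

**Lemma 2.1.** Let $i_0$ be the coordinate of a longest side of $\Gamma$. If a cube has a two-sided type $\tau$ in $\Gamma$, then $i_0\in S(\tau)$.

*Proof.* The cube is shorter than some side of $\Gamma$, and hence shorter than the longest. It meets $\Gamma$ but cannot span that side. ∎

**Staircases and terms.** A *staircase* on two finite ordered sets is a subset of their product whose indicator is monotone, in a fixed direction, in each argument. A *term* on $X_1\times\dots\times X_k$ is a product of real weights $w_i(x_i)$ and indicators of staircases on pairs of variables.

Staircases on the same pair with the same directions can be intersected into one. So for constant $k$, a term takes $O(m)$ space, where $m=\sum_i|X_i|$. The next proposition is a discrete form of Chan's integration technique [7]. We include a proof for completeness.

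**Proposition 2.2.** Let $F$ be a term. Group each $X_i$ into consecutive blocks, forming an ordered set $Y_i$. Then
$$G(y)=\sum_{x:\ x_i\in y_i\text{ for all }i}F(x)$$
is a sum of $O(1)$ terms on $Y_1\times\dots\times Y_k$, which can be found in $O(m)$ time.

*Proof.* We first sum out one variable $t$, with domain $[L]$, from a term with at least two variables. Each staircase involving $t$ has the form $t>a(x_i)$ or $t\le b(x_i)$, for a monotone function with values in $\{0,\dots,L\}$. Add the constant bounds $t>0$ and $t\le L$.

Split into $O(1)$ cases according to the first largest lower bound $a(x_i)$ and the first smallest upper bound $b(x_j)$, and require $a(x_i)<b(x_j)$. Each case is a conjunction of comparisons between monotone functions. A comparison involving two different variables is a staircase, found by merging. A comparison involving one variable is a 0/1 weight.

Within a case, the weights of $t$ sum to $P(b(x_j))-P(a(x_i))$, where $P$ is their prefix sum. So each case contributes two terms.

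Now introduce the $y_i$ as new variables of weight 1. The condition $x_i\in y_i$ is a product of two staircases. Sum out $x_1,\dots,x_k$ in turn. ∎

**Ancillary instances.** An *instance* consists of a box $\Gamma$, a family of $m$ objects that are all complex in $\Gamma$, and a term $F$ on the grid into which their facets cut $\Gamma$. Its *value* is the sum of $F$ over the *uncovered* cells, those lying in no object. If $m=0$, there is one cell and the value is immediate.

**Lemma 2.3.** There is a constant $C\ge1$, depending only on $d$, with the following property. Let $B\subseteq\Gamma$ be a box made of grid cells. The contribution of $B$ to the value is the sum of the values of at most $C$ instances on $B$, whose objects are those that are complex in $B$. These instances can be built in $O(m\log m)$ time.

*Proof.* Restrict $F$ to $B$. If an object contains $B$, the contribution is zero.

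The other simple objects are slabs and quadrants. For slabs, set the covered weights to zero. For the quadrants of one type, the complement of their union is a staircase, which we multiply into $F$. Finally, apply Proposition 2.2 to pass to the grid of the remaining objects. ∎

Apply the same construction to the input, in $\Omega$ or a bounding box, with $F$ equal to the cell volume. This expresses the uncovered volume by $O(1)$ instances with at most $n$ objects each.

**Hardness conjectures.** We use one standard conjecture; see [6, 15].

**Conjecture 2.4 (Combinatorial Clique).** For no $t\ge3$ and $\varepsilon>0$ can a combinatorial algorithm detect a $t$-clique in an $N$-vertex graph in $O(N^{t-\varepsilon})$ time.

As usual, "combinatorial" is informal, and excludes techniques such as fast matrix multiplication. Our algorithms use sorting, prefix sums and inclusion–exclusion. The reductions themselves are unconditional.

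## 3 Conditional lower bounds

Consider a grid of unit cells whose coordinates are strings of fixed lengths over $[N]$, ordered lexicographically. For a string $a$, let $\bar a$ replace each digit $v$ by $N+1-v$. This reverses the order.

A *constraint* chooses a prefix length for some of the coordinates, and lists a set $R$ of allowed tuples of prefixes. It is an *antichain* if no two distinct tuples of $R$ are comparable coordinatewise. The following lemma extends the inclusion–exclusion argument of [5].

**Lemma 3.1.** The cells satisfying $O(1)$ antichain constraints of total size $n$ can be counted using $O(1)$ instances of Hypervolume, each of size $O(n)$.

*Proof.* Let $R^{\le}$ be the set of cells whose prefix tuple is coordinatewise at most some tuple of $R$. It is a union of $|R|$ boxes anchored at the origin.

Let $R^{<}$ be the set of cells whose prefix tuple is at most, and different from, some tuple of $R$. It is a union of at most $d|R|$ anchored boxes, obtained by lowering one entry of a tuple to its predecessor.

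Since $R$ is an antichain, the indicator of the constraint is
$$(1-\mathbf 1_{R^<})-(1-\mathbf 1_{R^\le}).$$
Multiply these expressions over all constraints and expand. Each resulting product is the indicator of the complement of a union of $O(n)$ anchored boxes. ∎

**Lemma 3.2.** For $k\ge2$, counting $(k+1)$-cliques in a graph with $m$ edges reduces to $O(1)$ instances of Hypervolume of size $O(m)$ in $2k+1$ dimensions.

*Proof.* Use coordinates $x_1,x_1',\dots,x_k,x_k',z$. Each $x_i$ has two digits, and the others have one. Impose the following constraints, with edges taken in both directions.

- For each $i$, the triple $(x_i,x_i',z)$ equals $(ac,\bar a,\bar c)$ for an edge $(a,c)$.
- For each $i<j$, the first digits of $(x_i,x_i',x_j,x_j')$ equal $(a,\bar a,b,\bar b)$ for an edge $(a,b)$.

If two tuples of the first kind are comparable, then $x_i$ and $x_i'$ force them to have the same $a$. After that, $x_i$ and $z$ force the same $c$. So the first constraint is an antichain, and the second clearly is too.

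The satisfying cells correspond bijectively to the ordered cliques $(a_1,\dots,a_k,c)$. Apply Lemma 3.1. ∎

Cubes of different sizes let us save one coordinate.

**Lemma 3.3.** For $k\ge2$, counting $(k+1)$-cliques in a graph with $m$ edges reduces to $O(1)$ instances of Cubes of size $O(m)$ in $2k$ dimensions.

*Proof.* Delete $x_1'$ from the previous construction. The satisfying cells still correspond to ordered cliques.

In a constraint involving $x_1$, the tuples with a given prefix of $x_1$ form an antichain in the other coordinates. Define $R^\le$ and $R^<$ separately for each such prefix, within the interval of $x_1$ that has it. The proof of Lemma 3.1 then gives $O(1)$ unions of $O(m)$ boxes of the form
$$[l,r]\times[0,c_2]\times\dots\times[0,c_d],$$
all inside a domain $\Omega$.

Stretch the first axis by a factor $N^2$, so that the first side of every box has a length $s$ that is at least every other side of $\Omega$. Replace each $[0,c_i]$ by $[c_i-s,c_i]$. The box becomes a cube with the same intersection with $\Omega$.

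For each facet of $\Omega$, place one large cube on the outer side of its hyperplane, so that these $2d$ cubes cover all parts of the other cubes outside $\Omega$. The covered volume in $\Omega$ is the volume of the union of all the cubes, minus that of the $2d$ large ones. ∎

In particular, *any* $O(n^c)$ time algorithm for Cubes in four dimensions, or Hypervolume in five, counts triangles in $O(m^c)$ time.

For Hypervolume in even dimensions, we let $x_i$ and $x_i'$ agree on a prefix and then carry different information.

**Lemma 3.4.** For $k\ge2$, counting $(k^2+2k-1)$-cliques in an $N$-vertex graph reduces to $O(1)$ instances of Hypervolume of size $O(N^{2k})$ in $2k+2$ dimensions.

*Proof.* Divide the vertices of the clique into strings $a_1,\dots,a_k$ and $e=e_1\cdots e_k$, each of length $k$, and a string $f$ of length $k-1$. We encode them as
$$
x_i=a_i\,e_i\,e,\qquad x_i'=\bar a_i\,\bar e_i\,f,\qquad z=\bar e,\qquad z'=\bar f .
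$$
Impose three kinds of constraint.

- On $x_i$, the first $k+1$ digits of $x_i'$, and $z$, allow $(a\,e_i\,e,\ \bar a\,\bar e_i,\ \bar e)$ whenever the digits of $a$ and $e$ form a clique.
- On the first $k+1$ digits of $x_i$, on $x_i'$, and on $z'$, allow $(a\,g,\ \bar a\,\bar g\,f,\ \bar f)$ whenever the digits of $a$ and $f$, with the single vertex $g$, form a clique.
- On the first $k$ digits of $x_i,x_i',x_j,x_j'$, allow $(a,\bar a,b,\bar b)$ whenever the digits of $a$ and $b$ form a clique.

Each constraint has at most $N^{2k}$ tuples. Each is an antichain, by the argument of Lemma 3.2: the common prefix is forced first, and then the remaining digits.

The first two kinds force a satisfying cell to have the displayed form. Every pair of vertices is tested by some constraint. In particular, $e_i$ is tested against $f$ by the $i$th constraint of the second kind. So the satisfying cells correspond bijectively to ordered cliques, and Lemma 3.1 applies. ∎

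*Proof of Theorem 1.3.* Lemmas 3.2 and 3.3 with $m\le N^2$ give the exponent $(k+1)/2$. Lemma 3.4 gives $(k^2+2k-1)/(2k)$. Substitute $d=2k+1$, $d=2k$ and $d=2k+2$, respectively. ∎

## 4 Cutting along a surface with a signed partition

Let $\Gamma$ be a box with a family of objects that are complex in it. A *signed partition* of $\Gamma$ is a list of boxes $B\subseteq\Gamma$, made of grid cells, with integer coefficients $c_B$ such that
$$\sum_B c_B\mathbf 1_B=1\quad\text{on every uncovered cell.}$$
The value of an instance is then the corresponding combination of the contributions of these boxes. As in a shallow cutting [18], the covered part of $\Gamma$ may be discarded.

### 4.1 Structure

Call $A\subseteq[r]^3$ a *down-set* if $x\in A$ and $y\le x$ imply $y\in A$. We expand its indicator over products of the intervals of a Fenwick tree [11].

**Lemma 4.1.** For every down-set $A\subseteq[r]^3$, the function $\mathbf 1_A$ is a combination, with bounded integer coefficients, of the indicators of at most $r^3$ boxes contained in $A$. Every axis-parallel line of the grid meets at most $\lambda=4(1+\log_2r)^3$ of these boxes.

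*Proof.* Let $\ell(t)$ be the largest power of two dividing $t$, and let $I_t=\{t-\ell(t)+1,\dots,t\}$. The integers $t$ with $x\in I_t$ are the distinct results of rounding $x$ up to a multiple of a power of two. The least is $x$, and the successor of $t$ among them is $t+\ell(t)$. Hence every finitely supported function $g$ on the positive integers satisfies
$$g(x)=\sum_{t:\,x\in I_t}\bigl(g(t)-g(t+\ell(t))\bigr).$$

Apply this in each coordinate. With $\mathbf e_i$ the unit vectors, we get
$$
\mathbf 1_A=\sum_t c(t)\,\mathbf 1_{I_{t_1}\times I_{t_2}\times I_{t_3}},\qquad
c(t)=\sum_{J\subseteq[3]}(-1)^{|J|}\,\mathbf 1_A\Bigl(t+\sum_{i\in J}\ell(t_i)\mathbf e_i\Bigr).
$$
If $t\notin A$, every summand of $c(t)$ vanishes. So the boxes with nonzero coefficient lie in $A$, and there are at most $r^3$ of them.

Consider a line in the first direction. At most $(1+\log_2r)^2$ pairs $(t_2,t_3)$ give boxes meeting it, one for each choice of $\ell(t_2)$ and $\ell(t_3)$. For a fixed pair, $c(t)$ is a signed sum of four differences
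$$\mathbf 1_A(t_1,y)-\mathbf 1_A(t_1+\ell(t_1),y),$$
where $y$ does not depend on $t_1$. Such a difference is nonzero only if $t_1\le x^*<t_1+\ell(t_1)$, where $(x^*,y)$ is the last point of $A$ on its line. This holds for at most one $t_1$ for each value of $\ell(t_1)$. The bound follows, and the other directions are symmetric. ∎

### 4.2 Applications

Fix an integer $r\ge3$. For $B\subseteq\Gamma$, let $\varphi_\tau(B)$ be the fraction of the objects of type $\tau$ that $B$ retains, or 0 if there are no such objects. Given weights $p_\tau\ge0$ on the complex types, define
$$
\psi_\tau(B)=\max\{\varphi_\tau(B),r^{-3}\},\qquad \Pi(B)=\prod_\tau\psi_\tau(B)^{p_\tau}.
$$
Our aim is to keep $\sum_B\Pi(B)$ below $\Lambda=Q^2(\lambda+1)$, which is polylogarithmic in $r$.

We will use the following fact. Given $m$ numbers in an interval, cutting at those of rank $\lceil jm/r\rceil$, for $j\in[r-1]$, gives at most $r$ pieces. Each has at most $m/r$ of the numbers in its interior.

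**Lemma 4.2 (Slab cut).** Suppose that the types whose support contains coordinate $i$ have total weight at least 1. Then $\Gamma$ can be partitioned into at most $Qr$ slabs, each with $\Pi(B)\le1/r$.

*Proof.* For each such type, choose one of its facets in coordinate $i$, and cut at the quantiles of that facet. Every slab then has $\psi_\tau\le1/r$ for all these types. ∎

For the second cut, let $\tau_0$ be a one-sided type that occurs in $\Gamma$, has positive weight, and has support of size three, say $S=\{1,2,3\}$. Let $b$ be the total weight of the types with $|S(\tau)\cap S|\ge2$. Let $b_i$ be the total weight of those with $S(\tau)\cap S=\{i\}$.

**Lemma 4.3 (Surface cut).** Suppose that
$$
b+b_i+b_j\ge1\ \text{ for all distinct }i,j\in S,\qquad\text{and}\qquad 2b+b_1+b_2+b_3\ge2. \tag{1}
$$
Then $\Gamma$ has a signed partition into at most $r^3$ boxes such that $\sum_B\Pi(B)\le\Lambda$, and $\psi_{\tau_0}(B)\le3/r$ for every $B$.

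*Proof.* After reflecting axes, each object of type $\tau_0$ has the form $\{x_1\ge c_1,\ x_2\ge c_2,\ x_3\ge c_3\}$ within $\Gamma$. Cut each of the three sides at the quantiles of the $c_i$, forming a coarse grid.

The coarse cells that are not contained in any one of these objects form a down-set $A$, and $A$ contains all uncovered cells. Apply Lemma 4.1 to $A$, and extend the boxes across $\Gamma$ in the other coordinates. This is a signed partition.

*The type $\tau_0$.* Suppose $B$ retains an object of type $\tau_0$. Then some $c_i$ is interior to the last slab of $B$ in coordinate $i$. Otherwise the object would contain the top coarse cell of $B$, which belongs to $A$. Hence $\psi_{\tau_0}(B)\le3/r$.

*The other types.* Assign each facet in a coordinate of $S$ to a coarse slab containing it. A box that retains an object includes the slabs of its facets. Two such slabs in different coordinates determine a line of the coarse grid.

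Thus an object with two support coordinates in $S$ is retained by at most $\lambda$ boxes. Likewise, two objects whose supports meet $S$ in different single coordinates are retained together by at most $\lambda$ boxes. Average over the objects, and note that the lower limit $r^{-3}$ contributes at most 1 in total. This gives
$$
\sum_B\psi_\tau(B)\le\lambda+1,\qquad \sum_B\psi_\tau(B)\psi_{\tau'}(B)\le\lambda+1,
$$
in the first and second situations, respectively.

Let $H(B)$ be the largest of all these quantities $\psi_\tau(B)$ and $\psi_\tau(B)\psi_{\tau'}(B)$. Then $\sum_BH(B)\le\Lambda$, so it suffices to show that $\Pi(B)\le H(B)$.

This is clear if $H(B)=1$. Otherwise write $\psi_\tau(B)=H(B)^{g_\tau}$, with $g_\tau\ge0$. The types counted by $b$ have $g_\tau\ge1$. Let $v$ be the minimum of $1/2$ and of all $g_\tau$ for types meeting $S$ in one coordinate.

If $v<1/2$, assume by symmetry that it is attained at coordinate 1. In either case, the types counted by $b_1$ have $g_\tau\ge v$, and those counted by $b_2$ or $b_3$ have $g_\tau\ge1-v$. By (1),
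$$
\begin{aligned}
\sum_\tau p_\tau g_\tau&\ge b+vb_1+(1-v)(b_2+b_3)\\
&=v\,(2b+b_1+b_2+b_3)+(1-2v)(b+b_2+b_3)\ \ge\ 1 .
\end{aligned}
$$
Therefore $\Pi(B)\le H(B)$. ∎

For constant $r$, both cuts take $O(m\log m)$ time on $m$ objects.

## 5 Reducing to staircase instances

We cut until every object is simple, absorbing objects into the term as they become so. Throughout, $D=d$ for Orthants and $D=d+1$ for Cubes, and $\gamma=\gamma_D$.

### 5.1 A sketch in five dimensions

Suppose that all supports are triples in $[5]$, and that their weights sum to $3/2$. Slab cuts alone can fail, since every coordinate may carry weight only $9/10$.

So assume that every coordinate carries weight less than 1. Let $S=\{1,2,3\}$ be the heaviest triple. The only triples meeting $S$ in one point are the $\{i,4,5\}$. Each shares coordinate $i$ with $S$ and is no heavier than $S$, so $b_i<1/2$. They all contain coordinate 4, so $b_1+b_2+b_3<1$. These inequalities imply (1), and the surface cut applies.

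Thus a cheap cut exists for every weighting. Repeatedly putting the weight on the types that have shrunk least makes all types shrink together, at a cost corresponding to the exponent $3/2$. We now prove this in general.

### 5.2 A cheap cut always exists

Let $p$ assign nonnegative weights to the subsets of $[D]$ of size at least three. The *load* of $i$ is $\sum_{T\ni i}p_T$. A set $K$ of size two or three is *light* if
$$
\sum_Tp_T\min\{|T\cap K|,\,|K|-1\}<|K|-1. \tag{2}
$$
Condition (1) says exactly that $S$ has no light subset.

**Lemma 5.1.** If $\sum_Tp_T=\gamma_D$, then some element has load at least 1, or some triple of positive weight has no light subset.

*Proof.* Suppose neither holds. Let $s_i>0$ be 1 minus the load of $i$. Write $s(K)=\sum_{i\in K}s_i$ and $u(K)=\sum_{T\supseteq K}p_T$. The left side of (2) equals $|K|-s(K)-u(K)$, so $K$ is light exactly when $s(K)+u(K)>1$. Summing all loads gives
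$$
\sigma:=D-3\gamma=\sum_is_i+\sum_T(|T|-3)p_T. \tag{3}
$$
By the definition of $\gamma_D$, we have $\sigma\in\{1/4,1/2,1\}$.

*Two light triples cannot share exactly one element.* Suppose $K\cap K'=\{a\}$. Then
$$u(K)+u(K')\le1-s_a+u(K\cup K'),\qquad s(K)+s(K')=s(K\cup K')+s_a.$$
If both triples were light, it would follow that $s(K\cup K')+u(K\cup K')>1$. Since $|K\cup K'|=5$, equation (3) bounds this quantity by $\sigma\le1$.

*Blocks.* Choose a maximal family of disjoint light pairs. Add light triples, keeping the family disjoint, until none can be added. Call the chosen sets *blocks*. Let $h$ be their number, and let $j=\lfloor D/3\rfloor$.

*There are at most $j$ blocks.* Add (2) over all blocks, together with the load bounds for all elements outside the blocks. The right sides sum to $D-h$.

On the left, every $p_T$ has coefficient at least 2. Indeed, either $T$ is itself a triple block, or it meets at least two parts, where a part is a block or an outside element. Hence $2\gamma<D-h$. For each of our values of $\gamma$, this gives $h\le j$.

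*There are more than $j$ blocks.* Define
$$
e(T)=\sum_{\text{blocks }K}\frac{\min\{|T\cap K|,|K|-1\}}{|K|-1}.
$$
By (2), $\sum_Tp_Te(T)\le h$, and the inequality is strict if $h>0$.

Every triple $T$ of positive weight has $e(T)\ge1$. This is clear if $T$ meets a pair block. Otherwise $T$ contains no light pair, by maximality, so $T$ is itself light. By maximality again it meets a triple block, and we showed that it must do so in at least two elements.

By (3), the sets of size at least four have total weight less than $\sigma$. Therefore $h>\gamma-\sigma$. For $D\ne7$ we have $\gamma-\sigma=j$, which is the desired contradiction.

For $D=7$ we have $\gamma-\sigma=1$, so $h=2$. If $h_3$ of the two blocks are triples, then $3-h_3$ elements lie outside the blocks. A set $T$ of size at least four that avoids the pair blocks therefore has at least $1+h_3$ elements in triple blocks. This forces $h_3\ge1$ and $e(T)\ge1$. So $e(T)\ge1$ for every set of positive weight, and
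$$2=\gamma\le\sum_Tp_Te(T)<2,$$
again a contradiction. ∎

**Lemma 5.2.** Let $0<\theta\le1$. Let the weights on the complex types sum to $\gamma$, each being zero or at least $\theta$. Then $\Gamma$ has a signed partition into a bounded number of boxes such that
$$\sum_B\Pi(B)\le\Lambda,\qquad\text{and}\qquad\Pi(B)\le(3/r)^\theta\ \text{ for every }B.$$

*Proof.* If some type of positive weight does not occur in $\Gamma$, take $\Gamma$ itself. It has $\Pi(\Gamma)\le r^{-3\theta}$. So assume that all such types occur.

Map each one-sided type to its support. For Cubes, map each two-sided type $\tau$ to $S(\tau)\cup\{d+1\}$. All images have size at least three. Give each subset of $[D]$ the total weight of the types mapped to it.

For Cubes, Lemma 2.1 shows that every image containing $d+1$ also contains $i_0$. So the load of $d+1$ is at most the load of $i_0$. Hence, in both problems, if any load is at least 1 then Lemma 4.2 applies.

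Otherwise Lemma 5.1 gives a triple $S$ of positive weight with no light subset. It does not contain $d+1$. If it did, it would contain the pair $\{i_0,d+1\}$, and this pair is light because the sets meeting it are exactly those containing $i_0$.

So $S$ is the support of a one-sided type $\tau_0$ of weight at least $\theta$, and (1) holds. Lemma 4.3 gives the bound on the sum, and $\Pi(B)\le\psi_{\tau_0}(B)^\theta\le(3/r)^\theta$. ∎

### 5.3 Shrinking all types together

For $B\subseteq\Gamma$, let $f(B)=\max_\tau\varphi_\tau(B)$. The next proof is a multiplicative weights argument [2].

**Lemma 5.3.** For all $\beta>\gamma$ and $\eta>0$ there is a constant $L$ with the following property. For every instance with $m$ objects, a signed partition into at most $L$ boxes with
$$\sum_Bf(B)^\beta\le\eta$$
can be found in $O(m\log m)$ time.

*Proof.* Since $f\le1$, we may decrease $\beta$ and assume that $\beta=(1+\delta)^3\gamma$ with $0<\delta<1$. Put $\theta=\delta/(2Q)$. Choose $r$ so large that $\Lambda(3/r)^{\theta\delta}\le1/2$, which is possible because $\Lambda$ is polylogarithmic in $r$. Put $\kappa=\delta/(3\ln r)$.

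We refine $\Gamma$ in rounds. In a current box $\Gamma'$, consider only the objects that still have their original type. A signed partition for this subfamily is also one for the whole family.

Each current box carries a number $a_\tau>0$ for every complex type. It is an upper bound on the fraction of the original objects of type $\tau$ that the box retains. Initially all $a_\tau$ equal 1. Define
$$
\Psi(\Gamma')=\Bigl(\sum_\tau a_\tau^\kappa\Bigr)^{\beta/\kappa}\ge f(\Gamma')^\beta,\qquad
y_\tau=\frac{a_\tau^\kappa}{\sum_{\tau'}a_{\tau'}^\kappa}.
$$

Discard the $y_\tau$ that are smaller than $\theta$, and scale the rest to sum to $\gamma$. Call the resulting weights $p_\tau$. The discarded mass is at most $\delta/2$, so $p_\tau\le(1+\delta)\gamma y_\tau$. Every nonzero weight is at least $\theta$.

Apply Lemma 5.2 to $\Gamma'$ with these weights. Give each resulting box $B$ the numbers $a_\tau\psi_\tau(B)$, where $\psi_\tau$ is taken relative to $\Gamma'$.

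Let $t_\tau=\kappa\ln(1/\psi_\tau(B))$. It lies in $[0,\delta]$, so $e^{-t_\tau}\le1-t_\tau/(1+\delta)$. Consequently
$$
\frac{\Psi(B)}{\Psi(\Gamma')}
=\Bigl(\sum_\tau y_\tau e^{-t_\tau}\Bigr)^{\beta/\kappa}
\le\prod_\tau\psi_\tau(B)^{\beta y_\tau/(1+\delta)}
\le\Pi(B)^{1+\delta}.
$$
By Lemma 5.2,
$$\sum_B\Pi(B)^{1+\delta}\le\Lambda(3/r)^{\theta\delta}\le\tfrac12.$$

So every round at least halves the sum of $\Psi$ over the current boxes. This sum is initially at most $Q^{\beta/\kappa}$, and a constant number of rounds brings it below $\eta$. Coefficients are multiplied along the refinement, and the number of boxes stays bounded. ∎

Real powers are used only to choose among the cuts, and can be avoided. Rounding each $\psi_\tau$ up to a power of two changes the bounds of Lemma 5.2 by constant factors. Only finitely many vectors $(a_\tau)$ can then occur, so the choices can be tabulated.

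It remains to account for objects that lose facets but stay complex. We do so by giving more weight to objects with more facets.

*Proof of Theorem 1.4.* Let $\beta=\gamma+\varepsilon$, and let $C$ be the constant of Lemma 2.3. Apply Lemma 5.3 with $\eta=2^{-\beta}/(4C)$, obtaining $L$. Choose a constant $W\ge1$ with $LW^{-\beta}\le\eta$.

Define the *size* of an instance as the sum, over its objects, of $W^{|\tau|}$, where $\tau$ is the object's type. The initial instances have size $O(n)$.

To solve an instance of size $M>0$, compute the signed partition of Lemma 5.3. Apply Lemma 2.3 to each box, solve the resulting instances recursively, and combine their values using the coefficients. Each instance keeps the true coordinates of its box and objects, so Lemma 2.1 remains valid throughout.

In a box $B$, the retained objects have total size at most $f(B)M$. Every other object that remains has lost a facet, so these have total size at most $M/W$. Each instance on $B$ therefore has size $M_B\le(f(B)+1/W)M$, and
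$$
C\sum_BM_B^\beta\le C\,2^\beta\bigl(\eta+LW^{-\beta}\bigr)M^\beta\le\tfrac12M^\beta .
$$

The running time satisfies
$$T(M)\le C\sum_BT(M_B)+O(M\log M),$$
and instances of size zero take constant time. Since $\beta>1$, induction gives $T(M)=O(M^\beta)$. ∎

Taking $D=5$ and $D=7$, and combining with Theorem 1.3, proves Theorem 1.2.

## 6 Open Problems

Our upper bounds give no improvement when $D$ is divisible by 3. For $D=6$ and any $\gamma<2$, the weight may be split equally between two disjoint triples, and then neither cut is cheap. Hypervolume in six dimensions therefore remains unresolved.

**Open Problem 6.1.** What is the combinatorial exponent of Hypervolume in six dimensions? It lies between $7/4$ and $2$.

For large $d$, our lower bounds are $d/4+O(1)$ and our upper bounds are $d/3+O(1)$.

**Open Problem 6.2.** What is the exact leading coefficient of $d$ in the combinatorial exponents of Cubes and Hypervolume?

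Our matching lower bounds concern combinatorial algorithms. For unrestricted algorithms, the reductions show only that Cubes in four dimensions is at least as hard as counting triangles in sparse graphs.

**Open Problem 6.3.** Can algebraic methods solve Cubes in four dimensions in $O(n^{3/2-\varepsilon})$ time, for some $\varepsilon>0$?

## References

1. P. K. Agarwal. An improved algorithm for computing the volume of the union of cubes. *SoCG*, 2010.
2. S. Arora, E. Hazan and S. Kale. The multiplicative weights update method: a meta-algorithm and applications. *Theory of Computing* 8, 2012.
3. N. Beume, C. M. Fonseca, M. López-Ibáñez, L. Paquete and J. Vahrenhold. On the complexity of computing the hypervolume indicator. *IEEE Trans. Evol. Comput.* 13, 2009.
4. K. Bringmann. An improved algorithm for Klee's measure problem on fat boxes. *Comput. Geom.* 45, 2012.
5. K. Bringmann. Bringing order to special cases of Klee's measure problem. *MFCS*, 2013.
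6. T. M. Chan. A (slightly) faster algorithm for Klee's measure problem. *Comput. Geom.* 43, 2010.
7. T. M. Chan. Klee's measure problem made easy. *FOCS*, 2013.
8. T. M. Chan, R. Itakura, Z. Ma and Y. Yu. The 3-uniform hyperclique hypothesis is false. arXiv:2611.06813, 2026.
9. J. Dallant and J. Iacono. Conditional lower bounds for dynamic geometric measure problems. arXiv:2112.10095, 2021.
10. M. T. M. Emmerich. On the arithmetic complexity of hypervolume indicator computation and Klee's measure problem: lower bounds via reduction from the permanent. arXiv:2612.01636, 2026.
11. P. M. Fenwick. A new data structure for cumulative frequency tables. *Software: Practice and Experience* 24, 1994.
12. N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.
13. A. P. Guerreiro, C. M. Fonseca and L. Paquete. The hypervolume indicator: problems and algorithms. arXiv:2005.00515, 2020.
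14. E. Gorbachev and M. Künnemann. Combinatorial designs meet hypercliques: higher lower bounds for Klee's measure problem and related problems in dimensions $d\ge4$. *SoCG*, 2023.
15. C. Jin and Y. Xu. Tight dynamic problem lower bounds from generalized BMM and OMv. *STOC*, 2022.
16. M. Künnemann. A tight (non-combinatorial) conditional lower bound for Klee's measure problem in 3D. *FOCS*, 2022.
17. J. Lau and A. Ritossa. Algorithms and hardness for multidimensional range updates and queries. *ITCS*, 2021.
18. J. Matoušek. Reporting points in halfspaces. *Comput. Geom.* 2, 1992.
19. M. H. Overmars and C.-K. Yap. New upper bounds in Klee's measure problem. *SIAM J. Comput.* 20, 1991.
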